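\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathcal{BP}_k^n}
\newcommand{\ovr}{\mathrm{o.v.r.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title[The slicing inequality for measures]
{An elementary proof of the slicing inequality for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every origin-symmetric convex body $L$ in $\R^n$, every measure $\mu$ with continuous density and every $1\le k<n$ satisfy
$$\mu(L)\le \big(C\sqrt{n/k}\,\big)^k\max_H\mu(L\cap H)\,|L|^{k/n},$$
where $H$ runs over subspaces of codimension $k$ and $C$ is an absolute constant. Koldobsky obtained this with an additional factor $\log^{3/2}(en/k)$ inside the parentheses, by an argument resting on Pisier's regular $M$-position. The present proof uses John's theorem, a change of variables, and the Markov and Cauchy--Schwarz inequalities. Its main step is to find one ellipsoid of small volume that carries an $e^{-k/2}$ fraction of the measure.
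\end{abstract}
\maketitle

\section{Introduction}

Bourgain \cite{Bo} asked whether every origin-symmetric convex body of volume one has a hyperplane section whose volume exceeds a positive absolute constant. Klartag and Lehec \cite{KLe} proved that it does. Koldobsky raised the same question for arbitrary measures and sections of arbitrary codimension, and there the answer depends on the codimension.

Write $|K|$ for volume in the appropriate dimension, $B_2^n$ for the Euclidean unit ball, and $Gr_{n-k}$ for the set of subspaces of $\R^n$ of codimension $k$. If $\mu$ has density $f$ and $H\in Gr_{n-k}$, then $\mu(L\cap H)$ means the integral of $f$ over $L\cap H$ against Lebesgue measure on $H$. Put $c_{n,k}=|B_2^n|^{(n-k)/n}/|B_2^{n-k}|$.

\begin{problem}
Given $1\le k<n$, how small can $C$ be if
\begin{equation}\label{slicing}
\mu(L)\ \le\ C^k\,\frac n{n-k}\,c_{n,k}\max_{H\in Gr_{n-k}}\mu(L\cap H)\ |L|^{k/n}
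\end{equation}
is to hold for all origin-symmetric convex bodies $L\subset\R^n$ and all measures $\mu$ with even continuous non-negative density on $L$?
\end{problem}

The value $C=\sqrt n$ was obtained in \cite{K1,K2}. The main general result of Koldobsky's paper \cite[Theorem 5 and Corollary 3]{K3} is that one can take
\begin{equation}\label{old}
C=C_0\sqrt{\frac nk}\,\Big(\log\frac{en}k\Big)^{3/2}
\end{equation}
with $C_0$ absolute. In particular, for $k\ge\lambda n$ the constant depends on $\lambda$ only. The proof encloses $L$ in a generalized $k$-intersection body of controlled volume. That body was constructed by Koldobsky, Paouris and Zymonopoulou \cite{KPZ} from covering estimates in Pisier's regular $M$-position \cite[Chapter 7]{P} and a reverse Brunn--Minkowski inequality. Optimal covering estimates are now available through stochastic localization \cite{PP}, and they necessarily contain a logarithm. Chasapis, Giannopoulos and Liakopoulos \cite{CGL} found another approach, through the Blaschke--Petkantschin formula. It gives $C=O(\sqrt{n-k})$, which does not imply (\ref{old}).

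Lower bounds were proved for $k=1$ by Klartag and Koldobsky \cite{KK} and by Klartag and Livshyts \cite{KLi}, and for all $k$ by Haddad \cite{H}. A recent preprint of J.~Tao \cite[Theorem 1.1 and Proposition 3.1]{T} shows that $C\ge c\sqrt{n/k}$ is necessary, with $c>0$ absolute.

In this note we give a short proof of (\ref{slicing}) with
$$C=300\sqrt{n/k}.$$
This contains (\ref{old}) and matches the order of the lower bound. To our knowledge the estimate without the logarithm is new.

The simplification comes from not trying to enclose $L$. Since (\ref{slicing}) tolerates a loss exponential in $k$, it is enough to find an ellipsoid, depending on $\mu$, that carries an $e^{-k/2}$ fraction of the mass. We start from John's ellipsoid and shrink it repeatedly. Each new ellipsoid is the inertia ellipsoid of an exponential tilt of the measure restricted to the previous one.

The idea of finding a tilt with small covariance determinant from the Jacobian of a gradient map is Klartag's \cite{Kl}. His argument uses the reverse Santal\'o inequality, and Giannopoulos, Paouris and Vritsiou \cite{GPV} removed that dependence by a self-improving estimate involving isotropic constants. Our iteration is also self-improving, but it acts directly on ellipsoids and applies to measures that are not log-concave. The tilt is chosen at random, as it is in Eldan's stochastic localization \cite{E}, though here one Gaussian vector per step suffices.

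The whole proof is in Sections \ref{reduction}--\ref{main}, and the only theorem of convex geometry it quotes is John's. Section \ref{distance} is a supplement. There we deduce the estimate of \cite{KPZ}, again without the logarithm, and recall how the results of \cite{K3} on two special classes of bodies follow.

\section{Reduction to ellipsoids}\label{reduction}

Throughout, $n\ge2$, ellipsoids are centered at the origin, and $|\cdot|_2$ is the Euclidean norm. Let $K$ be an origin-symmetric star body, that is, the set $\{x:\|x\|_K\le1\}$ for an even continuous $1$-homogeneous function $\|\cdot\|_K$ that is positive away from the origin. As $|rK|=r^n|K|$, every Borel function $h\ge0$ satisfies
\begin{equation}\label{radial}
\int_{\R^n}h(\|x\|_K)\,dx=n|K|\int_0^\infty h(r)r^{n-1}\,dr .
\end{equation}

If $K$ is an ellipsoid and $1\le k<n$, there is a non-negative measure $\tau$ on $Gr_{n-k}$ such that
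\begin{equation}\label{mixture}
\int_{\R^n}\|x\|_K^{-k}\phi(x)\,dx=\int_{Gr_{n-k}}\Big(\int_H\phi\Big)\,d\tau(H)
\quad\text{for all Borel }\phi\ge0 .
\end{equation}
Indeed, let $K=B_2^n$ and $g(\theta)=\int_0^\infty r^{n-k-1}\phi(r\theta)\,dr$. The left side equals $\int_{S^{n-1}}g$, while $\int_H\phi=\int_{S^{n-1}\cap H}g$. So, by rotation invariance, a multiple of the Haar measure serves as $\tau$. Next, (\ref{mixture}) passes from $K$ to $TK$ for any invertible linear $T$. One applies it to $\phi\circ T$ and uses $\int_H\phi\circ T=J(H)^{-1}\int_{TH}\phi$, where $J(H)>0$ is the Jacobian of $T$ on $H$.

The following inequality is known; see \cite{KM} and \cite[Theorem 1]{K3}. We prove it by an argument close to that of \cite{GKZ}.

\begin{lemma}\label{sections}
Let $K$ be an ellipsoid, or any origin-symmetric star body satisfying \textup{(\ref{mixture})}. For every Borel function $f\ge0$ on $\R^n$,
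$$\int_Kf\ \le\ \frac n{n-k}\,c_{n,k}\,|K|^{k/n}\sup_{H\in Gr_{n-k}}\int_Hf .$$
\end{lemma}

\begin{proof}
The weight $\|x\|_K^{-k}$ is at least $1$ on $K$, so (\ref{mixture}) with $\phi=f$ gives $\int_Kf\le\tau(Gr_{n-k})\sup_H\int_Hf$. To bound the mass of $\tau$, let $\phi$ be the indicator of the centered Euclidean ball $D$ with $|D|=|K|$. The weight is less than $1$ outside $K$, and $|D\setminus K|=|K\setminus D|$. Hence, by (\ref{radial}),
$$\tau(Gr_{n-k})\,\frac{|K|^{(n-k)/n}}{c_{n,k}}
=\int_D\|x\|_K^{-k}dx\le\int_K\|x\|_K^{-k}dx=\frac n{n-k}|K|,$$
which is the required bound.
\end{proof}

\section{Ellipsoids of large measure}\label{ellipsoids}

Fix an origin-symmetric convex body $L$ in $\R^n$, and for an ellipsoid $E$ put
$$v(E)=\big(|E|/|L|\big)^{1/n}.$$
John's theorem \cite{J} provides an ellipsoid with $L\subset E\subset\sqrt n\,L$, and so with $v(E)\le\sqrt n$. We also use the bound $|B_2^n|^{1/n}\le\sqrt{2\pi e/n}$, which follows by comparing the integrals of $e^{-n|x|_2^2/2}$ over $B_2^n$ and over $\R^n$.

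For an even Borel probability measure $\nu$ on $L$ and $\xi\in\R^n$, define the Laplace transform, the tilted probability measure and its matrix of second moments:
$$F(\xi)=\int e^{\langle x,\xi\rangle}d\nu(x),\qquad
d\nu_\xi(x)=\frac{e^{\langle x,\xi\rangle}}{F(\xi)}\,d\nu(x),\qquad
M_\xi=\int xx^{T}d\nu_\xi(x).$$
Since $\nu$ is even, $F(\xi)=\int\cosh\langle x,\xi\rangle\,d\nu(x)\ge1$.

The next lemma is a variant of Klartag's change of variables \cite{Kl}. We use $\nabla F$ where he uses $\nabla\log F$. This produces second moments about the origin, and therefore centered ellipsoids.

\begin{lemma}\label{jacobian}
If $\nu$ is not concentrated on a proper subspace, then
$$\int_{\R^n}\frac{\det M_\xi}{F(\xi)}\,d\xi\le(n+1)|L| .$$
\end{lemma}

\begin{proof}
The Hessian $\nabla^2F(\xi)=F(\xi)M_\xi$ is positive definite, so $\nabla F$ is injective. The point $\nabla F(\xi)/F(\xi)$ is the barycenter of $\nu_\xi$, and it lies in $L$ by convexity. Thus $F\ge\max\{1,\|\nabla F\|_L\}$. Substituting $y=\nabla F(\xi)$, we obtain
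$$\int_{\R^n}\frac{\det M_\xi}{F(\xi)}\,d\xi
=\int_{\R^n}\frac{\det\nabla^2F(\xi)}{F(\xi)^{n+1}}\,d\xi
\le\int_{\R^n}\frac{dy}{\max\{1,\|y\|_L\}^{n+1}} .$$
By (\ref{radial}), the last integral is $|L|+n|L|\int_1^\infty r^{-2}dr=(n+1)|L|$.
\end{proof}

Here is the shrinking step. It keeps an $e^{-5t}$ fraction of the mass and replaces $v(E)$ by its geometric mean with $27\sqrt{n/t}$.

\begin{lemma}\label{step}
Let $E$ be an ellipsoid, $\nu$ an even probability measure on $L\cap E$, and $1\le t\le n$. There is an ellipsoid $E'$ with
$$\nu(E')\ge e^{-5t}\qquad\text{and}\qquad v(E')^2\le27\sqrt{n/t}\ v(E).$$
\end{lemma}

\begin{proof}
Applying one linear map to $L$, $E$ and $\nu$, we may assume that $E=B_2^n$. If $\nu$ is concentrated on a proper subspace, then flattening $E$ gives ellipsoids of full measure and arbitrarily small volume. So suppose it is not.

Let $\gamma$ be the Gaussian measure with density $(2\pi t)^{-n/2}e^{-|\xi|_2^2/(2t)}$. By Fubini's theorem and by Lemma \ref{jacobian}, respectively,
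$$\int F(2\xi)\,d\gamma(\xi)=\int e^{2t|x|_2^2}d\nu(x)\le e^{2t},
\qquad
\int\frac{\det M_\xi}{F(\xi)}\,d\gamma(\xi)\le\frac{(n+1)|L|}{(2\pi t)^{n/2}} .$$
Divide each of the two functions of $\xi$ by the bound for its integral, and add. The sum has mean at most $2$, so there is a point $\xi$ at which
\begin{equation}\label{choice}
F(2\xi)\le2e^{2t}\qquad\text{and}\qquad
\det M_\xi\le\frac{2(n+1)F(\xi)\,|L|}{(2\pi t)^{n/2}} .
\end{equation}
Fix this $\xi$ and put
$$E'=\{x:\ \langle M_\xi^{-1}x,x\rangle\le2n\}.$$

The mean of $\langle M_\xi^{-1}x,x\rangle$ under $\nu_\xi$ is $n$, so Markov's inequality gives $\nu_\xi(E')\ge1/2$. From $F(\xi)\ge1$ and the Cauchy--Schwarz inequality,
$$\frac12\le\int_{E'}e^{\langle x,\xi\rangle}d\nu(x)\le\sqrt{\nu(E')F(2\xi)} .$$
Therefore $\nu(E')\ge e^{-2t}/8\ge e^{-5t}$.

For the volume, note that $F(\xi)\le\sqrt{F(2\xi)}\le\sqrt2\,e^n$, and that $2\sqrt2\,(n+1)\le3^n$ for $n\ge2$. So (\ref{choice}) yields $(\det M_\xi)^{1/n}\le3e|L|^{1/n}/\sqrt{2\pi t}$, and
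$$|E'|^{2/n}=2n(\det M_\xi)^{1/n}|B_2^n|^{2/n}
\le 2n\cdot\frac{3e|L|^{1/n}}{\sqrt{2\pi t}}\cdot\sqrt{\frac{2\pi e}n}\ |E|^{1/n}.$$
Divide by $|L|^{2/n}$ and use $6e^{3/2}<27$.
\end{proof}

\begin{theorem}\label{large}
For every even probability measure $\mu$ on $L$ and every $0<t\le n$ there is an ellipsoid $E$ with
$$\mu(E)\ge e^{-10t}\qquad\text{and}\qquad v(E)\le40\sqrt{n/t}.$$
\end{theorem}

\begin{proof}
For $t\le1$ take John's ellipsoid. By induction it suffices to pass from $t/2$ to $t$ when $1<t\le n$. Suppose that $\mu(E)\ge e^{-5t}$ and $v(E)\le40\sqrt{2n/t}$, and apply Lemma \ref{step} to $\nu=\mu(\,\cdot\,\cap E)/\mu(E)$. The resulting ellipsoid satisfies $\mu(E')\ge\mu(E)\nu(E')\ge e^{-10t}$ and
$$v(E')^2\le27\sqrt2\cdot40\,\frac nk\cdot\frac kt=27\sqrt2\cdot40\,\frac nt\le40^2\,\frac nt ,$$
because $27\sqrt2<40$.
\end{proof}

\section{Sections of arbitrary codimension}\label{main}

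We can now prove the slicing inequality. The density need not be even or continuous. When it is continuous, the supremum below is a maximum.

\begin{theorem}\label{mainthm}
Let $1\le k<n$, let $L$ be an origin-symmetric convex body in $\R^n$, and let $\mu$ be a measure with an integrable Borel density $f\ge0$ on $L$. Then
$$\mu(L)\ \le\ \Big(300\sqrt{\frac nk}\,\Big)^k\frac n{n-k}\,c_{n,k}
\sup_{H\in Gr_{n-k}}\mu(L\cap H)\ |L|^{k/n}.$$
\end{theorem}

\begin{proof}
Set $f=0$ outside $L$. Replacing $f(x)$ by $(f(x)+f(-x))/2$ changes neither side, so we may assume that $\mu$ is even, and by homogeneity that $\mu(L)=1$. Theorem \ref{large} with $t=k/20$ gives an ellipsoid $E$ such that
\begin{equation}\label{good}
\mu(E)\ge e^{-k/2}\qquad\text{and}\qquad v(E)\le180\sqrt{n/k}.
\end{equation}
By Lemma \ref{sections},
$$e^{-k/2}\le\int_Ef\le\frac n{n-k}\,c_{n,k}\Big(180\sqrt{\frac nk}\,\Big)^k|L|^{k/n}
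\sup_{H\in Gr_{n-k}}\mu(L\cap H).$$
It remains to note that $180\sqrt e<300$.
\end{proof}

Since $\log(en/k)\ge1$, this proves (\ref{old}) with $C_0=300$. For sections of proportional dimension we obtain the following.

\begin{co}
Let $0<\lambda<1$ and $\lambda n\le k<n$. Then \textup{(\ref{slicing})} holds with $C=300/\sqrt\lambda$ for every origin-symmetric convex body and every measure with continuous non-negative density.
\end{co}

\section{Distance to generalized intersection bodies}\label{distance}

Written in polar coordinates, (\ref{mixture}) is the condition that defines Zhang's class $\BP$ of generalized $k$-intersection bodies \cite{Z}. Put
$$\ovr(L,\BP)=\inf\big\{(|K|/|L|)^{1/n}:\ L\subset K,\ K\in\BP\big\}.$$
Lemma \ref{sections}, applied to a density vanishing outside $L$, shows that (\ref{slicing}) holds for a given body $L$ with $C=\ovr(L,\BP)$. This is \cite[Corollary 1]{K3}. The bound (\ref{old}) for this distance is the main input in \cite{K3}. Here a stronger bound follows from Theorem \ref{large} by a standard separation argument.

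\begin{co}
Every origin-symmetric convex body $L$ in $\R^n$ satisfies
$$\ovr(L,\BP)\le300\sqrt{n/k},\qquad 1\le k<n.$$
\end{co}

\begin{proof}
Let $a=(3/5)^k$, so that $a<e^{-k/2}$. Consider the functions $g_E=\min\{1,\|\cdot\|_E^{-k}\}\in C(L)$, where $E$ runs over the ellipsoids with $v(E)\le180\sqrt{n/k}$. Their convex hull meets the open convex set $\{g\in C(L):g>a\}$. Otherwise the Hahn--Banach and Riesz theorems would give a probability measure $\mu$ on $L$ with $\int g_E\,d\mu\le a$ for all these $E$. We could take $\mu$ even, as each $g_E$ is even. Since $\mu(E)\le\int g_E\,d\mu$, this would contradict Theorem \ref{large} in the form (\ref{good}).

Choose a finite convex combination with $\sum_i\lambda_ig_{E_i}>a$ on $L$, and define a star body $K$ by
$$\|x\|_K^{-k}=a^{-1}\sum_i\lambda_i\|x\|_{E_i}^{-k}.$$
Then $L\subset K$, and $K$ satisfies (\ref{mixture}) by linearity. The formula $n|K|=\int_{S^{n-1}}\|\theta\|_K^{-n}d\theta$ and the triangle inequality in $L_{n/k}(S^{n-1})$ give
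$$|K|^{k/n}\le a^{-1}\sum_i\lambda_i|E_i|^{k/n}\le\big(300\sqrt{n/k}\,\big)^k|L|^{k/n},$$
as claimed.
\end{proof}

For completeness we add the two special classes treated in \cite[Theorems 2 and 3]{K3}. The enclosing bodies are the ones Koldobsky used, and we claim no novelty here. Recall that $\mathrm{v.r.}(L^\circ)$ is the infimum of $(|L^\circ|/|E|)^{1/n}$ over ellipsoids $E$ contained in the polar body $L^\circ$.

\begin{pr}
Inequality \textup{(\ref{slicing})} holds with $C=e$ if the convex body $L$ is unconditional, that is, invariant under changes of sign of the coordinates. For any origin-symmetric convex body it holds with $C=C_1\,\mathrm{v.r.}(L^\circ)$, where $C_1$ is absolute.
\end{pr}

\begin{proof}
Let $B_1^n$ and $B_\infty^n$ be the unit balls of $\ell_1^n$ and $\ell_\infty^n$. For $s\ge0$ we have the classical identity $e^{-s}=\int_0^\infty e^{-us^2}dm(u)$, where $dm=(4\pi u^3)^{-1/2}e^{-1/(4u)}du$. Multiply these identities for $s=r|x_1|,\dots,r|x_n|$ and integrate against $r^{k-1}dr$ over $(0,\infty)$. This gives
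$$\|x\|_{B_1^n}^{-k}=\frac{\Gamma(k/2)}{2\Gamma(k)}\int_{(0,\infty)^n}\Big(\sum_iu_ix_i^2\Big)^{-k/2}dm^{\otimes n}(u),$$
so $B_1^n$ and its linear images inherit (\ref{mixture}) from ellipsoids. If $L$ is unconditional, Lozanovskii's theorem (see \cite[Corollary 3.4]{P}) gives an invertible linear map $T$ with $TB_\infty^n\subset L\subset nTB_1^n$. The ratio of the volumes of the outer and inner bodies is $n^n/n!\le e^n$, so $\ovr(L,\BP)\le e$.

For the second statement, an ellipsoid $E\subset L^\circ$ yields an ellipsoid $E^\circ\supset L$ with $|E||E^\circ|=|B_2^n|^2$. The Bourgain--Milman inequality \cite{BM} states that $|B_2^n|^2\le C_1^n|L||L^\circ|$. Hence $|E^\circ|/|L|\le C_1^n|L^\circ|/|E|$, and $\ovr(L,\BP)\le C_1\,\mathrm{v.r.}(L^\circ)$.
\end{proof}

\end{document}
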